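\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SID}{\mathrm{SID}}

\title{Finite Blocklength Converses for Slepian-Wolf Coding\\ Beyond Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
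Converses for Slepian-Wolf coding are presented that improve on the metaconverse of Jose and Kulkarni and on the whole linear program (LP) from which it comes. The LP is shown to gain at most one codeword per encoder over that metaconverse. When the second encoder operates above the entropy of its source, the LP underestimates the code length of the first encoder by at least a positive constant, for every dependent memoryless pair of full support. For a dense class of sources, a converse is proved that meets random binning to within $o(n^{-1/2})$ in error probability. For the nonlattice sources in this class, the optimal code length is thereby determined up to $o(1)$, and it exceeds the metaconverse by exactly Euler's constant. A ternary example shows that random binning is not optimal to this order for all sources.
\end{abstract}

\section{Introduction}
Finite blocklength limits are usually located by trapping them between an achievability bound and a converse. For a single memoryless source, Strassen \cite{strassen} found the optimal code length up to a term that vanishes with the blocklength. With separate encoders the known bounds stay a constant apart, and it has not been clear which of them is loose. In this paper we show that, for a large class of sources, the entire gap is due to the converse.

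Let $(S_1,S_2)$ have distribution $P$ on a finite set $\cS_1\times\cS_2$, whose factors may be sets of strings. The Slepian-Wolf problem is
\[
\boxed{\ \SW:\qquad \min_{f_1,f_2,g}\ \Pb\big[g(f_1(S_1),f_2(S_2))\ne(S_1,S_2)\big],\qquad f_i:\cS_i\to\{1,\dots,M_i\}.\ }
\]
Denote its value by $\eps_\SW(M_1,M_2)$. Jose and Kulkarni \cite{jk} relaxed SW to a linear program, whose value we call $\eps_\LP$. From its dual they obtained a metaconverse \cite[Thm.~IV.4]{jk} that improves on the bound of Miyake and Kanaya \cite{mk}. It can be written as
\begin{equation}\label{eq:jk}
\eps_\JK=\sup_{\alpha,\alpha_1,\alpha_2\ge0}\Big\{\sum_{s_1,s_2}\min\{P(s_1,s_2),\alpha+\alpha_1(s_1)+\alpha_2(s_2)\}-M_1M_2\alpha-M_2\sum_{s_1}\alpha_1(s_1)-M_1\sum_{s_2}\alpha_2(s_2)\Big\}.
\end{equation}
To get this form, replace each of the three functions in \cite{jk} by the maximum of it that appears in its penalty term. It is shown in \cite{jk} that $\eps_\JK\le\eps_\LP\le\eps_\SW$.

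Chen, Effros and Kostina \cite{cek} identified \eqref{eq:jk} with a composite hypothesis testing bound. They used it to add the third-order term $-\frac12\log n$ to the second-order results of \cite{tk,nh}, leaving a remainder $O(1)$. Hayashi \cite{hayashi}, for source coding with side information, and Moulin \cite{moulin}, for channel coding, expanded upper and lower bounds to constant order, but the two sides do not meet.

We first show that the LP cannot close this gap, since
\[
\eps_\JK(M_1,M_2)\le\eps_\LP(M_1,M_2)\le\eps_\JK(M_1-1,M_2-1).
\]
We then go past it. A short one-shot converse, valid for all sources, contains \eqref{eq:jk} and can approach $1/4$ where the LP gives zero. Our main result, Theorem~\ref{thm:main}, concerns memoryless sources on the face of the rate region where the second encoder has rate above $H(S_2)$. For the \emph{splitting} nonlattice sources of Definition~\ref{def:src}, the least $M_1$ that achieves error probability $\eps$ satisfies
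\begin{equation}\label{eq:main}
\log M_1=\underbrace{nH+x\sqrt{nV}-\tfrac12\log(2\pi e\,nV_c)+\frac{(\mu_3-3V_c)(x^2-1)}{6V}}_{A_n}+\gamma+o(1).
\end{equation}
Here $x=\Phi^{-1}(1-\eps)$, $\gamma=0.5772\ldots$ is Euler's constant, and the moments are defined below. Both \eqref{eq:jk} and the full LP give only $A_n+o(1)$. For every dependent source of full support we prove that the LP misses by a positive constant, although we do not determine that constant in general.

The LP uses only the fact that a list of $yM$ strings receives at most $M\min\{y,1\}$ distinct codewords. We show that, on average over the side information, no encoder does appreciably better than the $M(1-e^{-y})$ of random binning. The ratio $1-1/e$ at $y=1$ is the worst-case gap found by Barman and Fawzi \cite{bf} for the channel coding LP of Matthews \cite{matthews}. Here it is forced on every code for a fixed memoryless source.

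The proof uses Lindeberg's replacement method and the fact that negatively correlated groups of strings are rare in a list. That fact is in the spirit of the Plotkin bound and of Talagrand's positivity principle \cite{talagrand}. Joint agreement of several codewords was used for the erasure channel by Lin, Moser and Chen \cite{lmc}. We know of no earlier converse that meets random binning at constant order.

Section~\ref{sec:sid} derives the converses for coding with side information. Section~\ref{sec:lp} treats the LP. Section~\ref{sec:sw} combines the two and gives examples, and Section~\ref{sec:disc} discusses what remains open. The longer proofs are in the appendices.

\subsection{Notation}
Logarithms are natural, $\I{\cdot}$ is the indicator function and $t_+=\max\{t,0\}$. We write $\Phi,\varphi$ for the standard normal distribution function and density, and $\varphi_\sigma$ for the $N(0,\sigma^2)$ density.

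For memoryless sources we write $(S,Z)$ for one letter of $(S_1,S_2)$, with finite alphabets $\cS,\cZ$. Every letter of $\cZ$ has positive probability. Bold symbols are strings of length $n$. Let $h(s|z)=-\log P(s|z)$, extended additively to strings. The mean, variance and third central moment of $h(S|Z)$ are $H$, $V$ and $\mu_3$, and $V_c=\E[\mathrm{Var}(h(S|Z)\mid Z)]$. A string $\bz$ is \emph{typical} if each letter $z$ occurs in it at least $nP(z)/2$ times. Integrals in $\tau$ are over $(0,\infty)$.

\section{Finite Blocklength Source Coding with Side Information}\label{sec:sid}
Let $\eps_\SID(M)$ be the least error probability when $\bS$ is encoded by $f:\cS^n\to\{1,\dots,M\}$ and the decoder also sees $\bZ$.

\subsection{The Known Bounds in Terms of Lists}
Define the lists $L_\bz(\tau)=\{\bs:P(\bs|\bz)>\tau\}$. The best decoder picks the most likely string in the received bin. Its probability of success is
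\begin{equation}\label{eq:layer}
\E\sum_{a=1}^M\max_{\bs:f(\bs)=a}P(\bs|\bZ)=\E\int|f(L_\bZ(\tau))|\,d\tau .
\end{equation}
Put $F_0(y)=\min\{y,1\}$ and $F_1(y)=1-e^{-y}$. For real $M>0$ and $j=0,1$ let
\[
\eps_j(M)=1-\E\int MF_j\big(|L_\bZ(\tau)|/M\big)\,d\tau .
\]
Every encoder has $|f(L)|\le\min\{|L|,M\}$. A uniformly random encoder has $\E|f(L)|=M(1-(1-1/M)^{|L|})\ge MF_1(|L|/M)$. Hence
\begin{equation}\label{eq:sandwich}
\eps_0(M)\le\eps_\SID(M)\le\eps_1(M).
\end{equation}
Both bounds are standard. For integer $M$, $\eps_0(M)$ is the error probability of keeping the $M$ most likely strings for each $\bz$. It is attained when the encoder also knows $\bZ$ \cite{gk}.

\begin{definition}\label{def:src}
The pair $(S,Z)$ is called
\begin{enumerate}
\item \emph{nondegenerate} if $0<P(s^*|u)<P(s^*|w)$ for some $s^*\in\cS$ and $u,w\in\cZ$;
\item \emph{splitting} if there are $B\subset\cS$ and $u,v,w\in\cZ$ such that the numbers $\pi_z=P(B|z)$ satisfy $0=\pi_v<\pi_u<\pi_w$ and, for $z\in\{v,w\}$,
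\[
P(s|z)=P(s|u)\,\frac{\pi_z}{\pi_u}\quad(s\in B),\qquad P(s|z)=P(s|u)\,\frac{1-\pi_z}{1-\pi_u}\quad(s\notin B);
\]
\item \emph{nonlattice} if the finite differences $h(s|z)-h(s'|z)$ do not all lie in one discrete subgroup of $\mathbb{R}$.
\end{enumerate}
\end{definition}

Every dependent pair of full support is nondegenerate, and so is every splitting pair. Nondegenerate pairs have $V>0$, and nonlattice pairs have $V_c>0$.

For binary $S$, splitting means that $Z$ induces at least three distinct posteriors, one of which is a point mass. Any source with $|\cS|\ge2$ becomes splitting and nonlattice if we adjoin three letters to $\cZ$, of arbitrarily small probability, whose posteriors on two fixed source letters are $(1,0)$, $(\frac23,\frac13)$ and $(\frac14,\frac34)$. In this sense the class is dense.

\subsection{A Lower Bound on the Probability of an Empty Bin}
The following lemma will be applied to each bin of an arbitrary encoder. It assumes nothing about how the strings in the bin are related to one another.

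\begin{lemma}\label{lem:void}
Let $J$ and $\cC$ be finite sets, $m,r\ge1$ integers and $\kappa,\delta\in(0,1)$. Each $s\in\cC$ carries bits $(b_i(s))_{i\in J}$, of which a fraction $\pi(s)\ge\kappa$ are ones. It also carries a threshold $k(s)\in\{0,\dots,r\}$ such that
\[
q(s):=\Pb[\mathrm{Bin}(r,\pi(s))\ge k(s)]\le\delta .
\]
Draw $I_1,\dots,I_{m+r}$ independently and uniformly from $J$. Say that $s$ \emph{survives} if its bits at $I_1,\dots,I_m$ are all zero and at least $k(s)$ of its bits at $I_{m+1},\dots,I_{m+r}$ are ones. If $\lambda$ is the expected number of survivors, then
\[
\Pb[\text{no survivor}]\ge e^{-\lambda}-\delta-\frac{r}{m+1}\exp(\lambda\kappa^{-r}).
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of those $s$ whose first $m$ sampled bits are zero. For $0\le j\le r$ consider a modified experiment. Of the last $r$ bits of each $s$, the first $j$ are read at $I_{m+1},\dots,I_{m+j}$. The others are private Bernoulli$(\pi(s))$ variables, independent of everything else. Let $G_j$ be the probability of no survivor in this experiment. We must bound $G_r$.

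Since $\lambda=\sum_s(1-\pi(s))^mq(s)$, Jensen's inequality gives
\[
G_0=\E\prod_{s\in D}(1-q(s))\ge\exp\Big(\sum_s(1-\pi(s))^m\log(1-q(s))\Big)\ge e^{-\lambda/(1-\delta)}.
\]
Because $t^{1-\delta}\le t+\delta$ on $[0,1]$, we also have
\begin{equation}\label{eq:young}
e^{-\lambda/(1-\delta)}\ge e^{-\lambda}-\delta .
\end{equation}

For $T\subset\cC$, let $p(T)$ be the fraction of $i\in J$ at which all members of $T$ have a zero, and let $\bar p(T)=\prod_{s\in T}(1-\pi(s))$. To compare $G_{j-1}$ with $G_j$, condition on everything except the $j$th of the last $r$ bits. If some member of $D$ has already reached its threshold, both conditional probabilities are zero. Otherwise let $T\subset D$ consist of the members that are exactly one short. The two conditional probabilities are then $\bar p(T)$ and $p(T)$. For every fixed $T$ we have $\Pb[T\subset D]=p(T)^m$. Therefore
\begin{align*}
G_{j-1}-G_j&\le\E\sum_{T\subset D}(\bar p(T)-p(T))_+=\sum_{T\subset\cC}p(T)^m(\bar p(T)-p(T))_+\\
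&\le\frac1{m+1}\sum_{T\subset\cC}\bar p(T)^m\le\frac1{m+1}\exp\Big(\sum_s(1-\pi(s))^m\Big).
\end{align*}
Here we used $p^m(\bar p-p)\le\bar p^{\,m+1}/(m+1)$ for $0\le p\le\bar p$. Finally $q(s)\ge\kappa^r$, so the last sum is at most $\lambda\kappa^{-r}$. Summing over $j$ completes the proof.
\end{proof}

\subsection{The New Converses}
For splitting sources, the upper bound in \eqref{eq:sandwich} is the correct one.

\begin{theorem}[Poisson Converse]\label{thm:poisson}
If $(S,Z)$ is splitting, then uniformly over all integers $M\ge1$,
\[
\eps_\SID(M)\ge\eps_1(M)-o(n^{-1/2}).
\]
\end{theorem}

Under the much weaker hypothesis of nondegeneracy, the lower bound in \eqref{eq:sandwich} is never tight at this order.

\begin{theorem}[Strict Improvement]\label{thm:gap}
Let $(S,Z)$ be nondegenerate and let $\eta\in(0,\frac12)$. There is $c>0$ such that, for all large $n$ and all integers $M$ with $\eta\le\eps_0(M)\le1-\eta$,
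\[
\eps_\SID(M)\ge\eps_0(M)+c/\sqrt n .
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:conv}. The next result, proved in Appendix~\ref{app:est}, evaluates the two sides of \eqref{eq:sandwich}.

\begin{proposition}\label{prop:exp}
Let $(S,Z)$ be nonlattice, let $\eps\in(0,1)$, and let $x$ and $A_n$ be as in \eqref{eq:main}. If $\log M=A_n+t_n$ with $t_n$ bounded, then
\[
\eps_j(M)=\eps-\frac{\varphi(x)}{\sqrt{nV}}\big(t_n-j\gamma+o(1)\big),\qquad j=0,1.
\]
\end{proposition}

When $Z$ is constant, the case $j=0$ is Strassen's expansion.

\section{The Limits of the Linear Programming Framework}\label{sec:lp}
This section is one-shot. Write $s=(s_1,s_2)$. A \emph{row} is a set of pairs with a common $s_1$, and a \emph{column} is a set of pairs with a common $s_2$.

\subsection{The Metaconverse and the LP}
Call $A\subset\cS_1\times\cS_2$ \emph{$(M_1,M_2)$-admissible} if it has at most $M_2$ pairs in each row, at most $M_1$ in each column, and at most $M_1M_2$ in all.

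\begin{lemma}\label{lem:adm}
$1-\eps_\JK(M_1,M_2)$ is the maximum of $P(A)$ over $(M_1,M_2)$-admissible sets $A$.
\end{lemma}

\begin{proof}
Use $\min\{P,t\}=P-(P-t)_+$ in \eqref{eq:jk}. By LP duality, $1-\eps_\JK$ is the maximum of $\sum_sP(s)\rho(s)$ over $0\le\rho\le1$ obeying the three constraints of admissibility. This is the testing form of \cite{cek}. It is a network flow problem with integer capacities: an arc of capacity $M_1M_2$ feeds the rows through arcs of capacity $M_2$, unit arcs join rows to columns, and each column has an outgoing arc of capacity $M_1$. Hence some optimal $\rho$ is an indicator.
\end{proof}

After its auxiliary variables are eliminated, the LP of \cite{jk} is as follows. The variable is a conditional distribution $W(x_1,x_2,\hat s\,|\,s,y_1,y_2)$, with $x_i,y_i\in\{1,\dots,M_i\}$. Its sum over $x_1$ must not depend on $s_1$, its sum over $x_2$ must not depend on $s_2$, and its sum over $\hat s$ must not depend on $(y_1,y_2)$. The objective to be minimized is
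\[
\sum_{s,y_1,y_2}P(s)\sum_{\hat s\ne s}W(y_1,y_2,\hat s\,|\,s,y_1,y_2)=1-\sum_{s,y_1,y_2}P(s)\,W(y_1,y_2,s\,|\,s,y_1,y_2).
\]

\begin{theorem}[Value of the LP]\label{thm:lp}
For every source and all $M_1,M_2\ge2$,
\[
\eps_\JK(M_1,M_2)\le\eps_\LP(M_1,M_2)\le\eps_\JK(M_1-1,M_2-1).
\]
\end{theorem}

\begin{proof}
The first inequality is from \cite{jk}. For the second, let $A$ be $(M_1-1,M_2-1)$-admissible. Put $N=M_1M_2$ and $D=N-|A|\ge M_1+M_2-1$. Given $s$, let $R$ and $C$ count the pairs of $A$ in its row and in its column, and let $a=\I{s\notin A}$.

We specify the law of $(\hat s,E_1,E_2)$, where $E_i=\I{x_i=y_i}$. Each $\hat s\in A$ has probability $1/N$, and in that case $E_i=\I{\hat s_i=s_i}$. Otherwise $\hat s$ is a dummy symbol, and $(E_1,E_2)$ takes the values $(1,1),(1,0),(0,1),(0,0)$ with joint probabilities
\[
\frac aN,\qquad\frac{M_2-R-a}N,\qquad\frac{M_1-C-a}N,\qquad\frac{D-M_1-M_2+R+C+a}N .
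\]
These are nonnegative because $R\le M_2-1$, $C\le M_1-1$ and $R+C+a\ge1$. If $E_i=0$, choose $x_i$ independently and uniformly among the values other than $y_i$.

The law of $(\hat s,E_1)$ does not depend on $s_2$, and that of $(\hat s,E_2)$ does not depend on $s_1$. Moreover $\Pb[E_i=1]=1/M_i$ and $\Pb[E_1=E_2=1]=1/N$, so $(x_1,x_2)$ is uniform whatever $(y_1,y_2)$ is. Thus $W$ is feasible, and it remains so when the dummy symbol is replaced by a fixed pair. For $s\in A$ we have $W(y_1,y_2,s|s,y_1,y_2)\ge1/N$, so the objective is at most $1-P(A)$. Lemma~\ref{lem:adm} completes the proof.
\end{proof}

\subsection{A One-Shot Converse Not Implied by the LP}
For $T=(T_1,T_2)$ with $T_i\subset\cS_i$, let $\chi_T$ be the indicator of $(T_1\times\cS_2)\cup(\cS_1\times T_2)$, and let
\[
N_T=M_1M_2-(M_1-|T_1|)_+(M_2-|T_2|)_+ .
\]

\begin{theorem}[Cross Converse]\label{thm:cross}
For every source and all weights $\alpha_T\ge0$,
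\[
\eps_\SW(M_1,M_2)\ge\sum_s\min\Big\{P(s),\sum_T\alpha_T\chi_T(s)\Big\}-\sum_T\alpha_TN_T .
\]
\end{theorem}

\begin{proof}
Let $A$ be the set of correctly decoded pairs. The map $(f_1,f_2)$ is injective on $A$. It sends the support of $\chi_T$ to codeword pairs whose first entry is in $f_1(T_1)$ or whose second entry is in $f_2(T_2)$. Hence $\sum_{s\in A}\chi_T(s)\le N_T$. With $\psi=\sum_T\alpha_T\chi_T$, the error probability is at least
\[
\sum_{s\notin A}\min\{P(s),\psi(s)\}\ge\sum_s\min\{P(s),\psi(s)\}-\sum_{s\in A}\psi(s).\qedhere
\]
\end{proof}

Using only single rows, single columns and the whole space recovers \eqref{eq:jk}. The improvement can be large. Let $M_1=M_2=2k+1$. Take $k$ rows, each with $2k$ pairs lying in columns used by no other pair. Take also $k$ further columns, each with $2k$ pairs lying in rows used by no other pair. Let $P$ be uniform on these $4k^2$ pairs. The support is $(2k,2k)$-admissible, so $\eps_\LP=0$ by Theorem~\ref{thm:lp}. The weight $1/(4k^2)$ on the cross formed by these $k$ rows and $k$ columns gives $\eps_\SW\ge\frac14-\frac1{2k}$.

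\section{From Side-Information Converses to Slepian-Wolf Converses}\label{sec:sw}
\subsection{The Constant-Order Term}
Consider blocks of $n$ independent copies of $(S_1,S_2)=(S,Z)$. Fix $\eps\in(0,1)$ and a sequence $M_2=M_2(n)$ with $\liminf n^{-1}\log M_2>H(S_2)$. Let $M^\SW$, $M^\LP$ and $M^\JK$ be the least $M_1$ for which $\eps_\SW$, $\eps_\LP$ and $\eps_\JK$, respectively, are at most $\eps$. Then $M^\JK\le M^\LP\le M^\SW$.

\begin{theorem}[Constant-Order Converse for Slepian-Wolf Coding]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If the source is nondegenerate, then $\liminf_n\,(\log M^\SW-\log M^\LP)>0$.
\item[(ii)] If it is splitting, then $\eps_\SW(M_1,M_2)=\eps_1(M_1)+o(n^{-1/2})$, uniformly in $M_1$.
\item[(iii)] If it is splitting and nonlattice, then
\[
\log M^\SW=A_n+\gamma+o(1),\qquad\log M^\LP=A_n+o(1),\qquad\log M^\JK=A_n+o(1).
\]
\end{enumerate}
The lower bounds on $\eps_\SW$ in (ii) and on $M^\SW$ in (iii) hold for every choice of $M_2$.
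\end{theorem}

\begin{proof}
Let $\xi_n$ be the probability that $\bZ$ is not among its $M_2-1$ most likely values. It is exponentially small. We claim that
\begin{align}
\eps_\SID(M_1)&\le\eps_\SW(M_1,M_2)\le\eps_\SID(M_1)+\xi_n,\label{eq:red1}\\
\eps_0(M_1)&\le\eps_\JK(M_1,M_2)\le\eps_\LP(M_1,M_2)\le\eps_0(M_1-1)+\xi_n\qquad(M_1\ge2).\label{eq:red2}
\end{align}
The lower bound in \eqref{eq:red1} holds for any $M_2$, by revealing $\bZ$ to the decoder. For the upper bound, let $f_2$ be injective on the likely values. The lower bound in \eqref{eq:red2} follows from the column constraints in Lemma~\ref{lem:adm}. For the upper bound, keep the $M_1-1$ most likely $\bs$ for each likely $\bz$. This set is $(M_1-1,M_2-1)$-admissible, so Lemma~\ref{lem:adm} and Theorem~\ref{thm:lp} apply.

Part (ii) follows from \eqref{eq:red1}, \eqref{eq:sandwich} and Theorem~\ref{thm:poisson}. For (iii), use (ii), \eqref{eq:red2} and Proposition~\ref{prop:exp}, with $t_n\to\gamma\pm\beta$ and with $t_n\to\pm\beta$, for arbitrary $\beta>0$. The error probabilities are monotone in $M_1$. Rounding is harmless because $A_n\to\infty$.

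For (i), let $M_0$ be the least integer with $\eps_0(M_0)\le\eps-\xi_n$. Then $M^\LP\le M_0+1$ by \eqref{eq:red2}, and $M_0\to\infty$ by Lemma~\ref{lem:est}(c). Integrating Lemma~\ref{lem:est}(b) in $y$ gives $\eps_0(M)-\eps_0(M')\le C\log(M'/M)/\sqrt n$ for $M<M'$. Apply this with $M=M_0-1$ and $M'=\lfloor e^\beta M_0\rfloor$ to get
\[
\eps\ge\eps_0(M')\ge\eps-(C\beta+o(1))/\sqrt n .
\]
If $0<\beta<c/C$, then Theorem~\ref{thm:gap} and \eqref{eq:red1} give $\eps_\SW(M',M_2)>\eps$ for large $n$. Hence $M^\SW>M'$.
\end{proof}

\subsection{Illustrative Examples: Binary Sources}
\emph{Three posteriors.} Let $P(S=1|Z)$ take the values $0$, $\frac13$ and $\frac34$. The source is splitting, and it is nonlattice because $\log3/\log2$ is irrational. So \eqref{eq:main} holds, and the metaconverse is short by $\gamma/\log2\approx0.83$ bits.

\emph{Erased side information.} Let $S$ be a uniform bit, and let $Z$ be $S$ erased with probability $\delta\in(0,1)$. The source is splitting, with $u$ the erasure symbol, $v=0$ and $w=1$. With $K\sim\mathrm{Bin}(n,\delta)$, Theorem~\ref{thm:main}(ii) reads
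\[
\eps_\SW=1-\E\big[M_12^{-K}\big(1-e^{-2^K/M_1}\big)\big]+o(n^{-1/2}),
\]
whereas $\eps_0(M_1)=1-\E\min\{1,M_12^{-K}\}$. For $M_1=2^{\lfloor n\delta\rfloor}$, the local limit theorem for the binomial law gives
\[
\sqrt{2\pi n\delta(1-\delta)}\,(\eps_\SW-\eps_\LP)\to\sum_{j\in\mathbb{Z}}2^{-j}\big(F_0(2^j)-F_1(2^j)\big)\approx0.89 .
\]

\emph{Doubly symmetric binary source.} This is the example studied in \cite{jk}. With crossover probability in $(0,\frac12)$ it is nondegenerate but not splitting. By Theorem~\ref{thm:main}(i), no dual feasible point of the LP gives its constant term.

\section{Discussion}\label{sec:disc}
One would like Theorem~\ref{thm:poisson} to hold for every nondegenerate source. That statement is false.

\begin{proposition}\label{prop:ternary}
Let $S$ be uniform on $\mathbb{F}_3$, let $Z$ be $S$ erased with probability $\delta\in(0,1)$, and let $M=3^{m}$ with $m=\lfloor n\delta\rfloor$. For large $n$,
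\[
\eps_\SID(M)\le\eps_1(M)-\frac{0.03}{\sqrt{2\pi n\delta(1-\delta)}} .
\]
\end{proposition}

\begin{proof}
Encode with a uniformly random $m\times n$ matrix over $\mathbb{F}_3$. Given $K$ erasures, put $y=3^{K-m}$. Let $N$ and $N'$ be the sizes of the right and left kernels of the $m\times K$ submatrix of erased columns. The probability of success is $1/N=1/(yN')$, and $\E N\le1+y$, $\E N'\le1+1/y$.

For $t\in\{1,3,9,\dots\}$ we have $1/t\ge1-(t-1)/3$. So the average success probability is at least $1-y/3$ for $y\le1$, and at least $1/y-1/(3y^2)$ for $y>1$. The corresponding quantity in $1-\eps_1$ is $F_1(y)/y$.

For $y\le1$ we have $F_1(y)/y\le1-y/2+y^2/6\le1-y/3$, so nothing is lost there. The gains at $y=1$ and $y=\frac13$ exceed $0.0345$ and $0.0384$. The losses at $y=3,9,\dots$ sum to at most $1/24$. Each value of $K$ has probability at most $(1+o(1))/\sqrt{2\pi n\delta(1-\delta)}$, with equality for $K=m$ and $K=m-1$. Since $0.0345+0.0384-1/24>0.031$, the claim follows.
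\end{proof}

Three limitations remain. First, for a general nonlattice source, \eqref{eq:sandwich}, \eqref{eq:red1} and Proposition~\ref{prop:exp} only place $\log M^\SW$ between $A_n$ and $A_n+\gamma$, up to $o(1)$. Theorem~\ref{thm:main}(i) excludes the lower end for nondegenerate sources. We do not know whether the upper end is always correct for them, and we have not found the constant for the doubly symmetric binary source. The obstacle is that Lemma~\ref{lem:void} needs a letter $v$ that rules out $B$ completely.

Second, the sum-rate face and the corner points of the rate region are not settled here. Third, the remainder in Theorem~\ref{thm:poisson} decays slowly, and we claim no numerical gain from it at short blocklengths.

\section{Conclusion}
The linear programming relaxation of the Slepian-Wolf problem is exhausted by the Jose-Kulkarni metaconverse, up to one codeword per encoder. Stronger converses come from the collisions that every actual encoder must incur. When the second encoder operates above the entropy of its source, they improve the constant term for all nondegenerate sources. For splitting sources they show that random binning is optimal at this order, which in the nonlattice case yields the four-term expansion \eqref{eq:main}.

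\appendices
\section{Estimates for the Lists}\label{app:est}
Write $h=h(\bS|\bZ)$. We use two identities. For real $a$,
\begin{equation}\label{eq:id1}
e^{-a}|L_\bz(e^{-a})|=\E\big[e^{h-a}\I{h<a}\mid\bZ=\bz\big].
\end{equation}
Also $\Pb[h<a\mid\bZ=\bz]=\int|L_\bz(\max\{\tau,e^{-a}\})|\,d\tau$. With $X(t)=|L_\bz(te^{-a})|/M$, this gives
\begin{equation}\label{eq:id2}
\int MF_j\Big(\frac{|L_\bz(\tau)|}M\Big)d\tau-\Pb[h<a\mid\bZ=\bz]=Me^{-a}\int_0^\infty\big[F_j(X(t))-X(\max\{t,1\})\big]\,dt .
\end{equation}

\begin{lemma}\label{lem:est}
Let $V>0$. There is a constant $C$, depending only on the source, such that the following hold.
\begin{enumerate}
\item[(a)] If $V_c>0$, then $\tau|L_\bz(\tau)|\le C/\sqrt n$ for all $\tau>0$ and all typical $\bz$.
\item[(b)] $\E\int\I{|L_\bZ(\tau)|\ge y}\,d\tau\le C/(y\sqrt n)$ for all $y>0$.
\item[(c)] For all real $M>0$,
\[
\Big|\eps_0(M)-1+\Phi\Big(\frac{a-nH}{\sqrt{nV}}\Big)\Big|\le\frac C{\sqrt n},
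\]
where $a=\log M+\frac12\log n$ if $V_c>0$, and $a=\log M$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Berry-Esseen theorem, $h$ falls in any unit interval with probability $O(n^{-1/2})$. If $V_c>0$, the same holds conditionally on a typical $\bz$. Atypical strings have exponentially small probability.

Let $V_c>0$. Splitting \eqref{eq:id1} into unit intervals gives (a), as in \cite[Lemma~47]{ppv}. Part (b) follows, using $\tau|L_\bz(\tau)|\le1$ for atypical $\bz$. In (c) we have $Me^{-a}=n^{-1/2}$, so (a) gives $X(t)\le C/t$ for typical $\bz$. Since $|F_j(y)-y|\le y^2$, the integrand on the right of \eqref{eq:id2} is $O(\min\{1,t^{-2}\})$. Hence $1-\eps_0(M)=\Pb[h<a]+O(n^{-1/2})$, and Berry-Esseen gives (c).

Let $V_c=0$. Then $P(\cdot|\bZ)$ is uniform on $e^h$ strings. The left side of (b) equals $\E[e^{-h}\I{e^h\ge y}]$, which is $O(1/(y\sqrt n))$ by splitting into unit intervals. Also $1-\eps_0(M)=\Pb[h<a]+M\,\E[e^{-h}\I{e^h\ge M}]$, which gives (c).
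\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $\sigma^2=nV_c$ and $\mu_\bz=\E[h\mid\bZ=\bz]$. Restrict to $\bz$ whose letter frequencies are within $n^{-1/4}$ of their probabilities. The other strings have probability $o(n^{-1/2})$. All estimates below are uniform over the retained $\bz$.

\emph{Step 1: list sizes.} Stone's theorem \cite{stone} concerns a sum of $k$ i.i.d.\ nonlattice variables of finite variance. It states that, for fixed $\beta>0$ and uniformly in $y$, the sum lies in $[y,y+\beta)$ with probability $\beta$ times the matching normal density at $y$, plus $o(k^{-1/2})$.

Given $\bz$, form $k=\lfloor n\min_zP(z)/2\rfloor$ disjoint groups of positions, each containing every letter of $\cZ$ once. Their contributions to $h$ are i.i.d.\ and nonlattice, so Stone's theorem applies to their sum. The rest of $h$ is independent of this sum and has variance of order $n$. By Berry-Esseen, replacing it with a normal variable changes the expectation of a function of total variation $O(n^{-1/2})$ by $O(1/n)$. The conditional variance of $h$ is $\sigma^2(1+o(1))$. Hence
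\[
\Pb[y\le h<y+\beta\mid\bZ=\bz]=\beta\varphi_\sigma(y-\mu_\bz)+o(n^{-1/2})
\]
uniformly in $y$. Insert this in \eqref{eq:id1} and let the mesh $\beta$ tend to zero after $n\to\infty$. The tail is controlled by the bound for unit intervals. We obtain, uniformly in $y$,
\begin{equation}\label{eq:llt}
e^{-y}|L_\bz(e^{-y})|=\varphi_\sigma(y-\mu_\bz)+o(n^{-1/2}).
\end{equation}

\emph{Step 2: the conditional success probability.} Put $a=\log M+\frac12\log(2\pi\sigma^2)$ and $\theta=\exp(-(a-\mu_\bz)^2/2\sigma^2)$. By \eqref{eq:llt}, $X(t)=\theta/t+o(1)$ for each fixed $t$. As in Lemma~\ref{lem:est}, the integrand on the right of \eqref{eq:id2} is $O(\min\{1,t^{-2}\})$. By dominated convergence, that integral equals
\[
\int_0^\infty\Big[F_j\Big(\frac\theta t\Big)-\frac\theta{\max\{t,1\}}\Big]dt+o(1)=\theta\log\frac1\theta-j\gamma\theta+o(1).
\]
The case $j=0$ is a direct computation. The case $j=1$ follows from it and from
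\[
\int_0^\infty\frac{F_0(y)-F_1(y)}{y^2}\,dy=\int_0^\infty\frac{\I{y<1}-e^{-y}}y\,dy=\gamma .
\]

\emph{Step 3: averaging.} We have $a=nH+x\sqrt{nV}+c_n$, where
\[
c_n=t_n-\frac12+\frac{(\mu_3-3V_c)(x^2-1)}{6V}.
\]
By the central limit theorem, $(a-\mu_\bZ)/\sigma$ converges in law to $G\sim N\big(x\sqrt{V/V_c},\,(V-V_c)/V_c\big)$. Gaussian integration gives
\[
\E e^{-G^2/2}=\sqrt{V_c/V}\,e^{-x^2/2},\qquad\E\big[G^2e^{-G^2/2}\big]=\Big(1+\frac{V_c(x^2-1)}V\Big)\E e^{-G^2/2}.
\]
Since $Me^{-a}=(2\pi nV_c)^{-1/2}$, averaging \eqref{eq:id2} yields
\[
1-\eps_j(M)=\Pb[h<a]+\frac{\varphi(x)}{\sqrt{nV}}\Big(\frac12+\frac{V_c(x^2-1)}{2V}-j\gamma+o(1)\Big).
\]
The Edgeworth expansion for i.i.d.\ nonlattice variables with a finite third moment \cite[Sec.~XVI.4, Thm.~1]{feller} gives
\[
\Pb[h<a]=\Phi(x)+\frac{\varphi(x)}{\sqrt{nV}}\Big(c_n-\frac{\mu_3(x^2-1)}{6V}+o(1)\Big).
\]
Substituting the value of $c_n$ proves the proposition.
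\end{proof}

\section{Proofs of the Converses in Section~\ref{sec:sid}}\label{app:conv}
Both proofs use the following construction. We are given $B,u,w$ with $0<\pi_u<\pi_w$. Put
\[
\kappa=\min\{\pi_u/2,\ (\pi_w-\pi_u)/5\},\qquad b_i(\bs)=\I{s_i\in B}.
\]
Call $\bs$ \emph{regular} for $\bz$ if the fractions of ones of $b(\bs)$ on the $u$-positions and on the $w$-positions of $\bz$ are within $\kappa/2$ of $\pi_u$ and $\pi_w$, respectively.

We use Hoeffding's inequality \cite{hoeffding}: the mean of $r$ bits, sampled with or without replacement, deviates from its expectation by $t$ or more in a given direction with probability at most $e^{-2t^2r}$. Abbreviate $L=L_\bz(\tau)$, and let $L^{\rm irr}$ be its irregular part. Then
\begin{equation}\label{eq:irr}
\E\int|L^{\rm irr}|\,d\tau=\Pb[\bS\text{ is not regular for }\bZ]\quad\text{is exponentially small in }n.
\end{equation}
By permutation symmetry, $|L|$ and $|L^{\rm irr}|$ depend only on $\tau$ and the type of $\bz$.

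Fix an encoder $f$, a level $\tau$ and a typical type. Let $\bz$ be uniform on the type class. Choose $m$ distinct $v$-positions $I_1,\dots,I_m$ and $r$ distinct $w$-positions $I_{m+1},\dots,I_{m+r}$ of $\bz$ uniformly at random. Overwrite them with $u$, and call the result $\bz^-$. Let $\bar\E$ denote the average over all these choices.

Let $J$ be the set of $u$-positions of $\bz^-$. The map $(\bz,I)\mapsto(\bz^-,I)$ is a bijection onto the pairs consisting of a string of the new type and a tuple of distinct $u$-positions of it. So, given $\bz^-$, the tuple $I$ is a uniform sample without replacement from $J$.

Let $\pi(\bs)$ be the fraction of ones of $b(\bs)$ on $J$. The integers $m,r$ will be fixed as $n\to\infty$. For large $n$, every regular $\bs$ then satisfies
\begin{equation}\label{eq:pi}
|\pi(\bs)-\pi_u|\le\kappa ,
\end{equation}
and \eqref{eq:pi} implies $\kappa\le\pi(\bs)\le1-\kappa$.

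\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Fix $r$, and put
\[
m=\lceil r^2\exp(r\kappa^{-r})\rceil,\qquad\delta=e^{-2\kappa^2r},\qquad\zeta=\frac{(m+r)^2}{\kappa|J|}=O(1/n).
\]
Let $\ell_1=\pi_w/\pi_u$ and $\ell_0=(1-\pi_w)/(1-\pi_u)<\ell_1$. Let $N$ be the number of ones of $b(\bs)$ at the last $r$ sampled positions. By the splitting property, $P(\bs|\bz)=0$ unless the first $m$ sampled bits are zero. In that case
\begin{equation}\label{eq:post}
P(\bs|\bz)=P(\bs|\bz^-)\,(1-\pi_u)^{-m}\,\ell_1^{N}\ell_0^{\,r-N},
\end{equation}
with $0^0=1$. Given $\bz^-$, let $k(\bs)$ be the least $N\in\{0,\dots,r\}$ for which \eqref{eq:post} exceeds $\tau$. Strings with no such $N$ never belong to $L$. Any other string belongs to $L$ exactly when it survives in the sense of Lemma~\ref{lem:void}.

Call $\bs$ \emph{good} if \eqref{eq:pi} holds, $k(\bs)$ exists, and $k(\bs)>r(\pi_u+2\kappa)$. This depends on the random choices only through $\bz^-$. By Hoeffding's inequality, good strings have $q(\bs)\le\delta$.

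\emph{Step 1: good strings.} Condition on $\bz^-$, and suppose for the moment that $I$ is sampled with replacement. Let $\lambda_a$ be the expected number of good survivors in bin $a$. That bin contains a good survivor with probability at most
\[
F_1(\lambda_a)+\delta+1/r .
\]
For $\lambda_a\le r$ this follows from Lemma~\ref{lem:void} and the choice of $m$. For $\lambda_a>r$ it holds because $e^{-r}\le1/r$. Sampling without replacement adds at most the probability of a repeated position, which is at most $\zeta$.

Next we bound $\sum_a\lambda_a$. Fix a good $\bs$ and condition on its $m+r$ sampled bits. The positions are then independent and uniform on sets of size at least $\kappa|J|$, so they are distinct with probability at least $1-\zeta$. Hence $1-\zeta$ times the survival probability with replacement is at most the survival probability without replacement. Summing over good $\bs$ gives $(1-\zeta)\sum_a\lambda_a\le|L|$.

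By concavity of $F_1$, and by \eqref{eq:young} with $\zeta$ in place of $\delta$, the expected number of bins containing a good member of $L$ is at most
\[
M\big[F_1(|L|/M)+\delta+1/r+2\zeta\big].
\]

\emph{Step 2: the other strings.} Let $\bs\in L$ be regular. Given $\bz$, the event $N\le r(\pi_w-2\kappa)$ has probability at most $\delta$. Outside this event $N>r(\pi_u+3\kappa)$, so if $\bs$ is not good, then $N-k(\bs)>\kappa r$.

If $\ell_0=0$, this is impossible because $k(\bs)=r$. In that case we set $\Gamma=\infty$. If $\ell_0>0$, it implies $P(\bs|\bz)>\Gamma\tau$, where $\Gamma=(\ell_1/\ell_0)^{\kappa r}$. Each string that is not good adds at most one codeword to $f(L)$. Thus $\Delta:=\bar\E|f(L)|-MF_1(|L|/M)$ satisfies
\begin{equation}\label{eq:delta}
\Delta\le M(\delta+1/r+2\zeta)+\delta|L|+|L^{\rm irr}|+|L_\bz(\Gamma\tau)| .
\end{equation}
We also have the trivial bound
\begin{equation}\label{eq:triv}
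\Delta\le M(F_0-F_1)(|L|/M)\le\min\{M,\ |L|^2/2M\}.
\end{equation}

\emph{Step 3: integration.} By \eqref{eq:layer}, the error probability of $f$ is $\eps_1(M)-\E\int\Delta\,d\tau$. Atypical types contribute an exponentially small amount, since $\int|L|\,d\tau=1$. Fix $K>1$ and consider three ranges.

Where $|L|>KM$, \eqref{eq:triv} and Lemma~\ref{lem:est}(b) bound the contribution by $C/(K\sqrt n)$. Where $|L|<M/K$, we have $\Delta\le M^{-1}\int_0^{M/K}y\,\I{|L|\ge y}\,dy$, which gives the same bound.

The remaining range $M/K\le|L|\le KM$ has expected $\tau$-measure at most $CK/(M\sqrt n)$, again by Lemma~\ref{lem:est}(b). On it, the first two terms of \eqref{eq:delta} contribute at most $CK(\delta+1/r+2\zeta+K\delta)/\sqrt n$. The third is negligible by \eqref{eq:irr}.

The fourth term is present only if $\ell_0>0$. In that case $P(\cdot|u)$ and $P(\cdot|w)$ are distinct and have the same support, so $V_c>0$. Lemma~\ref{lem:est}(a) then shows that, on this range, $\tau\le CK/(M\sqrt n)$ and
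\[
|L_\bz(\Gamma\tau)|\le\min\Big\{KM,\frac C{\Gamma\tau\sqrt n}\Big\}\le\Big(\frac{KMC}{\Gamma\tau\sqrt n}\Big)^{1/2}.
\]
Its contribution is therefore at most $2CK/\sqrt{\Gamma n}$.

None of these bounds depends on $f$ or $M$. Hence
\[
\limsup_{n\to\infty}\ \sqrt n\,\sup_M\big(\eps_1(M)-\eps_\SID(M)\big)\le\frac{2C}K+CK\Big((K+1)\delta+\frac1r+\frac2{\sqrt\Gamma}\Big).
\]
Let $r\to\infty$, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Use the construction with $B=\{s^*\}$ and $m=0$, so that no letter $v$ is needed. The error probability of $f$ exceeds $\eps_0(M)$ by
\begin{equation}\label{eq:loss}
\E\int\big(\min\{|L|,M\}-|f(L)|\big)\,d\tau ,
\end{equation}
and the integrand is nonnegative.

\emph{Step 1: many lists have size of order $M$.} By Lemma~\ref{lem:est}(c) there are $c_1,C_1>0$, depending only on $\eta$ and the source, such that for each fixed $K>1$ and large $n$,
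\[
\eps_0(M/K)-\eps_0(M)\ge(c_1\log K-C_1)/\sqrt n .
\]
The left side is at most $M\,\E\int\big(\I{M/K<|L|\le M}+\I{|L|>M}\big)d\tau$. By Lemma~\ref{lem:est}(b), we can therefore fix $K$ so that the range $M/K<|L|\le M$ has expected $\tau$-measure at least $2/(M\sqrt n)$.

Discard from this range the atypical types and the levels with $|L^{\rm irr}|>|L|/2$. By \eqref{eq:irr} and $\int|L|\,d\tau=1$, the discarded measure is $K/M$ times an exponentially small quantity. So measure at least $1/(M\sqrt n)$ remains. Fix a remaining type and level.

\emph{Step 2: these lists contain many collisions.} Given $\bz^-$, let $\cC$ consist of the strings that satisfy \eqref{eq:pi} and $P(\bs|\bz^-)(\pi_w/\pi_u)^r>\tau$. By symmetry, $|\cC|$ does not depend on $\bz^-$. Say that a member of $\cC$ \emph{passes} if it has $s^*$ at all $r$ sampled positions. Such a string belongs to $L$. Conversely, for large $n$, every regular member of $L$ with $s^*$ at these positions is a passing member of $\cC$.

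Given $\bz$, a regular string has $s^*$ at all $r$ positions with probability at least $(\pi_w-\kappa)^r$, for large $n$. Given $\bz^-$, a member of $\cC$ passes with probability at most $(\pi_u+\kappa)^r$. Counting the passing strings in both ways gives
\[
|\cC|\,(\pi_u+\kappa)^r\ge\frac M{2K}(\pi_w-\kappa)^r .
\]
Let $D=\lceil2/\kappa\rceil$, and fix $r$, depending only on $K$ and the source, so large that $|\cC|\ge2DM$. Then $\cC$ contains $M$ disjoint groups of $D$ strings, each group lying in a single bin.

Within a group, the $D$ sets $\{i\in J:s_i=s^*\}$ each have density at least $\kappa$ in $J$. By Bonferroni's inequality, two of them intersect in density at least $2/D^2$. For large $n$, these two strings both pass with probability at least $D^{-2r}$. The number of groups with two passing strings is at most $|L|-|f(L)|$. Thus $\bar\E\big(|L|-|f(L)|\big)\ge D^{-2r}M$.

Since $|L|\le M$ on the remaining range, \eqref{eq:loss} is at least $D^{-2r}/\sqrt n$.
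\end{proof}

\end{document}
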